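\documentclass[11pt,a4paper,aps]{revtex4-1}
\usepackage{amssymb,amsmath,slashed,hyperref}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\vp}{\varphi}

\begin{document}

\title{Two-loop superpotential of the noncommutative supersymmetric Chern--Simons-matter model for arbitrary noncommutativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The two-loop K\"ahlerian effective superpotential of the three-dimensional noncommutative ${\cal N}=1$ Chern--Simons-matter model is obtained exactly in the noncommutativity parameter $\Theta$, with all its coefficients, for gauge group $U(N)$ and $N$ flavours. The $1/\Theta^2$ singularity previously reported for $U(1)$ is absent. The limit $\Theta\to0$ is only logarithmically singular, and for $U(1)$ a shift of the quartic coupling gives back the commutative superpotential. At leading order in the gauge coupling $g$ there is one supersymmetric Coleman--Weinberg vacuum proportional to the identity for each $\Theta$. For $U(1)$, the ratio of the zero-momentum scalar mass to the gauge mass decreases monotonically from $g^4/4\pi^2$ to $3g^4/32\pi^2$ as $\Theta$ grows. A logarithmic UV/IR mixing remains in the quartic vertex, and it vanishes if and only if the supersymmetry is ${\cal N}=2$.
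\end{abstract}

\maketitle

\section{Introduction}

Noncommuting coordinates entered field theory in 1947 as a possible cure for ultraviolet (UV) divergences~\cite{Snyder}, and came back half a century later through the low-energy dynamics of open strings~\cite{SW}. In three dimensions, with a commuting time, the canonical deformation has a single parameter,
\begin{equation}
[x^\mu,x^\nu]=i\Theta^{\mu\nu},\qquad \Theta^{\mu\nu}=\Theta\,\epsilon^{0\mu\nu},\qquad \Theta>0,
\end{equation}
and amounts to multiplying fields with the Moyal product. Planar graphs keep their commutative divergences, while nonplanar graphs acquire oscillating phases~\cite{Filk}. These phases turn UV divergences into infrared (IR) singularities~\cite{MRS}. In an effective potential they first appear at two loops, as studied for scalar models in Refs.~\cite{Huang,Barbosa} and for the three-dimensional Wess--Zumino model in Ref.~\cite{WZ}.

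Two loops is also the order at which the Coleman--Weinberg mechanism~\cite{CW} starts to operate in three dimensions. For the commutative supersymmetric Chern--Simons-matter model it was studied in Refs.~\cite{Ferrari,GdS,Quinto}. The noncommutative $U(1)$ model was treated by Lehum~\cite{Lehum}, who gave the K\"ahlerian superpotential at small $\Theta$ in the form
\begin{equation}\label{old}
K_{eff}=c_1\vp^4+c_2\vp^4\ln\frac{\vp^2}{\mu}+\frac{c_3}{\Theta^2\vp^4}+{\cal O}(\Theta).
\end{equation}
The functions $c_i$ of the couplings were left undetermined. That paper concluded that the gauge symmetry is broken and that the last term obstructs the commutative limit, and it raised the question of non-Abelian and ${\cal N}=2$ extensions. Bevilaqua and Lehum~\cite{BL} later constructed the ${\cal N}=2$ model and found no UV/IR mixing at one loop. We know of no two-loop result at finite $\Theta$ for either model.

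In this work we compute the two-loop superpotential for every $\Theta$, for arbitrary ratio of the couplings, and for $U(N)$. The nonplanar part reduces to one-dimensional Laplace integrals of algebraic functions. The result corrects Eq.~(\ref{old}): no inverse power of $\Theta$ survives at small $\Theta$, and a term $1/\Theta^2\vp^4$ appears instead at large $\Theta$. It also allows us to follow the vacuum from the commutative to the planar regime.

Section~\ref{model} defines the model and its propagators. Section~\ref{eff} gives the superpotential, its checks and its vacuum, and Sec.~\ref{fr} contains our conclusions. The vertices, graphs and integrals are derived in the appendices.

\section{Noncommutative supersymmetric Chern--Simons-matter model}\label{model}

We work in Euclidean superspace. The $\gamma_\mu$ are Pauli matrices, $\bar\theta=\theta^Ti\sigma_2$, and $D=\partial/\partial\bar\theta+\gamma_\mu\theta\,\partial_\mu$. For a superfield $O$, the lowest component is $O|$ and the coefficient of $\frac12\bar\theta\theta$ is $[O]_F$. All products are Moyal and matrix products.

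The matter superfield $\Phi$ is a complex $N\times N$ matrix on which the gauge group acts from the left. In terms of the gauge superfield $\Gamma$ we define
\begin{equation}
\Omega=-ig\Gamma,\qquad {\cal A}_\mu=-\tfrac12\bar D\gamma_\mu\Omega,\qquad {\cal J}_\mu=\bar\Omega\gamma_\mu\Omega,\qquad \kappa=\frac{g^2}{2}.
\end{equation}
The standard action~\cite{Gates} is then $S=\int d^3x\,[{\cal L}]_F$, with
\begin{align}\label{action}
{\cal L}=\tr\Big\{&\frac1{4\kappa}\Big[\bar\Omega\slashed\partial\Omega-\frac12(\bar D\Omega)^2-\frac23{\cal A}_\mu{\cal J}_\mu+\frac16{\cal J}_\mu{\cal J}_\mu\Big]\nonumber\\
&-\frac12(\bar D\Phi^\dagger-\Phi^\dagger\bar\Omega)(D\Phi+\Omega\Phi)+m\,\Phi^\dagger\Phi+\lambda(\Phi^\dagger\Phi)^2\Big\}.
\end{align}
The model of Ref.~\cite{Lehum} is the case $N=1$, $m=0$, with the same $g$ and $\lambda$. We keep $m$ because it provides on-shell checks. The coupling $\lambda$ may have either sign, and the supersymmetry is enhanced to ${\cal N}=2$ at $\lambda=-g^2/4=-\kappa/2$~\cite{LLW,BL}.

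We expand around a constant multiple $\vp$ of the identity,
\begin{equation}
\Phi=\frac{\vp}{\sqrt2}+\hat\Phi,\qquad \hat\Phi=\frac{\Phi_1+i\Phi_2}{\sqrt2},\qquad \Phi_a=\sigma_a+\bar\theta\psi_a+\tfrac12\bar\theta\theta F_a,
\end{equation}
with $\Phi_{1,2}$ Hermitian. The supersymmetric Landau gauge $\bar D\Omega=0$ removes the mixing of $\Omega$ with $\Phi_2$. It is solved by
\begin{equation}\label{landau}
\Omega=\chi+\slashed A\theta+\tfrac12\bar\theta\theta\,\slashed\partial\chi,\qquad \partial_\mu A_\mu=0 .
\end{equation}
With $B_\mu=\epsilon_{\mu\nu\rho}\partial_\nu A_\rho$, the quadratic action is
\begin{align}
S_2=\int d^3x\,\tr\Big\{&\frac1{2\kappa}\big[\bar\chi\slashed\partial(\slashed\partial+M)\chi-iA\cdot B-MA^2\big]\nonumber\\
&+\sum_{a=1,2}\Big[\frac12(\partial\sigma_a)^2+\frac12\bar\psi_a(\slashed\partial-M_a)\psi_a-\frac12F_a^2+M_a\sigma_aF_a\Big]\Big\},
\end{align}
where the gauge and scalar masses are
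\begin{equation}\label{masses}
M=\kappa\vp^2,\qquad M_1=m+3\lambda\vp^2,\qquad M_2=m+\lambda\vp^2 .
\end{equation}

Let $\Delta_a(p)=1/(p^2+M_a^2)$ for $a=1,2,A,0$, where $M_A=M$ and $M_0=0$. Apart from the factor $\delta_{il}\delta_{jk}$, the propagators we need are
\begin{align}\label{props}
&\langle\sigma_a\sigma_a\rangle=\Delta_a,\qquad \langle F_a\sigma_a\rangle=M_a\Delta_a,\qquad \langle\psi_a\bar\psi_a\rangle=-(M_a+i\slashed p)\Delta_a,\nonumber\\
&\langle\chi\bar\chi\rangle=-\kappa\Big(1+\frac{iM\slashed p}{p^2}\Big)\Delta_A,\qquad
\langle A_\mu A_\nu\rangle=-\kappa\,(MP_{\mu\nu}-\epsilon_{\mu\nu\rho}p_\rho)\Delta_A,
\end{align}
with $P_{\mu\nu}=\delta_{\mu\nu}-p_\mu p_\nu/p^2$.

The ghost Lagrangian is $-\frac12\tr\,\bar Dc'(Dc+[\Omega,c])$. Because of the Moyal commutator, the ghosts couple to the massive gauge superfield even for $N=1$. Their graph, which was omitted in Ref.~\cite{Lehum}, therefore depends on $\vp$ and must be kept.

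\section{Evaluation of the effective superpotential}\label{eff}

If the background is given an auxiliary component $F$, the effective potential is $FK_{eff}'(\vp)+{\cal O}(F^2)$. Every stationary point of $K_{eff}$ is thus a supersymmetric vacuum~\cite{Burgess,Ferrari}. We regularize by dimensional reduction~\cite{Siegel} to $d=3-2\epsilon$, keeping two noncommuting directions.

The tree and one-loop terms do not depend on $\Theta$. Equation~(\ref{props}) gives $\partial K^{(1)}/\partial M_a=\frac12N^2\int_p\Delta_a=-N^2|M_a|/8\pi$ for $a=1,2,A$, where $\int_p=\int d^dp/(2\pi)^d$. Hence
\begin{equation}\label{K01}
K^{(0)}=N\Big(\frac m2\vp^2+\frac\lambda4\vp^4\Big),\qquad
K^{(1)}=-\frac{N^2}{16\pi}\sum_{a=1,2,A}M_a|M_a| .
\end{equation}

\subsection{The two-loop term}

Let $\eta=+1$ label planar graphs and $\eta=-1$ nonplanar ones, with weights $\omega_+=1$ and $\omega_-=\cos(k_\mu\Theta^{\mu\nu}q_\nu)$. For each $\eta$ define
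\begin{equation}\label{IJ}
I_{abc}=\int_{k,q}\omega_\eta\,\Delta_a(k)\Delta_b(q)\Delta_c(k+q),\qquad
J(f,f')=\int_{k,q}\omega_\eta\,f(k)f'(q),
\end{equation}
and $J_{ab}=J(\Delta_a,\Delta_b)$. We also set
\begin{equation}
\delta=M_1-M_2,\qquad X=\Delta_1-\Delta_2,\qquad Y=\Delta_1-\Delta_A,\qquad Z=\Delta_0-\Delta_A .
\end{equation}
The graphs of Appendix~\ref{graphs} add up to $K^{(2)}=N^3K_++NK_-$, where
\begin{align}\label{main}
8\vp^2K_\eta={}&\eta M^2\Big[3MI_{AAA}+MI_{A00}-\sum_{a=1,2}(M-2M_a)I_{aaA}\Big]\nonumber\\
&-2(M^2-\delta^2)(M-M_1-M_2)I_{12A}+2\delta^2(M_1+M_2)I_{120}\nonumber\\
&-(M_1-2M)^2(M_1+2M)I_{1AA}+2(M_1-M)^2(M_1+M)I_{1A0}\nonumber\\
&-M_1^3I_{100}-\delta^2\big[9M_1I_{111}+(M_1+2M_2)I_{122}\big]\nonumber\\
&+(M_1-\eta M)J(Z,Z)+2\delta J(X,Z)-2MJ(Y,Z)+T_\eta,
\end{align}
with
\begin{equation}
T_+=(M+2\delta)(J_{11}+2J_{12}+J_{22}),\qquad T_-=(\delta-M)J(X,X).
\end{equation}

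In the formulas for the integrals, $a,b,c,e$ denote the absolute values of the masses. The planar integrals are known~\cite{FKRS}:
\begin{equation}\label{planar}
I^+_{abc}=\frac1{16\pi^2}\Big[\frac1{4\epsilon}+\ln\frac{\mu}{a+b+c}+\frac12\Big],\qquad J^+_{ab}=\frac{ab}{16\pi^2},
\end{equation}
where $\mu$ is the scale of modified minimal subtraction. The nonplanar integrals are evaluated in Appendix~\ref{integrals}. With $R_{ab}=\sqrt{y^2+a^2b^2}$, they are
\begin{align}
I^-_{abc}&=\frac1{16\pi^2}\int_0^\infty dy\,\frac{e^{-\Theta y}-1}{\Theta}\,w_{abc}(y),\label{Inp}\\
J^-(\Delta_a-\Delta_b,\Delta_c-\Delta_e)&=\frac1{16\pi^2}\int_0^\infty dy\,\frac{e^{-\Theta y}-1}{\Theta}
\Big[\frac1{R_{ac}}-\frac1{R_{ae}}-\frac1{R_{bc}}+\frac1{R_{be}}\Big],\label{Jnp}
\end{align}
where
\begin{equation}\label{w}
w_{abc}=\frac1{4y^2+\nu}\Big[\sum_{\rm cyclic}\frac{a^2+b^2-c^2}{R_{ab}}-2\Big],\qquad
\nu=\sum_{\rm cyclic}(2a^2b^2-c^4).
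\end{equation}
Equations~(\ref{K01})--(\ref{w}) are our main result. No expansion in $\Theta$ has been made.

From now on $m=0$ unless stated otherwise. The coefficients of the integrals $I$ in $K_\eta$ then add up to $L_\eta\vp^4/8$, with
\begin{align}\label{L}
L_+&=-6\kappa^3+22\kappa^2\lambda+8\kappa\lambda^2-128\lambda^3,\nonumber\\
L_-&=-10\kappa^3+6\kappa^2\lambda+8\kappa\lambda^2-128\lambda^3 .
\end{align}
The only UV divergence is $N^3L_+\vp^4/(512\pi^2\epsilon)$. As in Ref.~\cite{Lehum}, it is removed by a $\vp^4$ counterterm, which we take to be minimal.

\subsection{Commutative limit and checks}

In $K_-$, every argument of $J$ is a difference of two propagators. Such a difference is absolutely integrable in three dimensions. By dominated convergence, these terms tend to their commutative values as $\Theta\to0$. For the other terms, Appendix~\ref{integrals} gives
\begin{equation}\label{small}
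I^-_{abc}=\frac1{16\pi^2}\Big[\ln\frac{\mu_\Theta}{a+b+c}+\frac12\Big]+o(1),\qquad \mu_\Theta^2=\frac{2e^{-\gamma_E}}{\Theta}.
\end{equation}
Thus \emph{the two-loop superpotential has no power singularity at $\Theta=0$, for any $\lambda$, $g$ and $N$}.

For $N=1$, let $K_{com}$ be the minimally subtracted superpotential of the commutative model, obtained by using Eq.~(\ref{planar}) for both values of $\eta$. Then
\begin{equation}\label{match}
K_{eff}=K_{com}+\frac{L_-\vp^4}{128\pi^2}\ln\frac{\mu_\Theta}{\mu}+o(1).
\end{equation}
The logarithm is absorbed by $\lambda_{com}=\lambda+(L_-/32\pi^2)\ln(\mu_\Theta/\mu)$.

The last term of Eq.~(\ref{old}) was based on integrals of Ref.~\cite{WZ}. The power $1/\Theta^2$ quoted there describes those integrals at \emph{large} $\Theta$. For example, Eq.~(\ref{Jab}) below gives $J^-_{aa}\simeq1/(16\pi^2\Theta^2a^2)$ when $\Theta a^2\gg1$. After $\Theta\to2\Theta$, which matches the conventions, this is the nonplanar term in Eq.~(27) of Ref.~\cite{WZ}.

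Since we disagree with Eq.~(\ref{old}), we test Eq.~(\ref{main}) in three ways.

First, the commutative model was computed by Gallegos and da Silva~\cite{GdS} using $\theta$-dependent backgrounds. Their normalization corresponds to $\kappa=-e^2/4$, and our formulas hold for either sign of $\kappa$. We find
\begin{equation}
4(L_++L_-)=e^6+7e^4\lambda-16e^2\lambda^2-1024\lambda^3,
\end{equation}
which is their Eq.~(33). At $\lambda=0$ we find $K_{com}'=e^6\vp^3[1+4\ln2-4\ln(e^2\vp^2/\mu)]/512\pi^2$, which also reproduces their finite part.

Second, at a classical vacuum the result must be gauge independent~\cite{Nielsen}, so the unphysical massless propagators have to cancel. Take $m=-\lambda\vp^2$, so that $M_2=0$ and $X=Y-Z$. The coefficients of $I_{A00}$, $I_{1A0}$ and $I_{100}$ then vanish, the first only if the ghost graph is included. What remains is
\begin{align}\label{onshell}
8\vp^2K_\eta={}&\eta M^2\big[3MI_{AAA}-(M-2M_1)I_{11A}\big]\nonumber\\
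&-(M_1-2M)^2(M_1+2M)I_{1AA}-9M_1^3I_{111}+\tilde T_\eta,
\end{align}
where $\tilde T_-=(M_1-M)J(Y,Y)$ and $\tilde T_+=(M_1-3M)J_{AA}+2(M-M_1)J_{1A}+(M+2M_1)J_{11}$. Only physical masses appear.

Third, take in addition the ${\cal N}=2$ value $\lambda=-\kappa/2$. Then $M_1=-M$ and $Y=0$. All the integrals $I$ in Eq.~(\ref{onshell}) coincide, and their coefficients add up to $(3\eta-3\eta-9+9)M^3=0$. So $K_-=0$ for every $\Theta$, while $K_+=-\kappa M^2/128\pi^2$. At the same point $K^{(1)}=0$, $K^{(1)\prime}=N^2\kappa M\vp/8\pi$ and $K^{(0)\prime\prime}=-NM$. The one-loop displacement of the vacuum therefore contributes
\begin{equation}
-\frac{(K^{(1)\prime})^2}{2K^{(0)\prime\prime}}=\frac{N^3\kappa M^2}{128\pi^2},
\end{equation}
which cancels $N^3K_+$. In the Higgs vacuum of the ${\cal N}=2$ model, the value of the superpotential is uncorrected through two loops for all $\Theta$ and $N$.

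\subsection{The vacuum}\label{vac}

We return to $m=0$. At a perturbative stationary point with $\vp\neq0$, the two terms of Eq.~(\ref{K01}) must cancel up to two-loop order. This requires $\lambda=N\kappa^2/4\pi+{\cal O}(\kappa^3)$, so $M_{1,2}/M={\cal O}(\kappa)$. To leading order in $\kappa$ at fixed $\Theta M^2$, we may then put $\lambda=0$ in the loops:
\begin{equation}
K_\eta=\frac\kappa8\Big[M^2\big(3\eta I_{AAA}-\eta I_{A00}-8I_{AA0}\big)-(2+\eta)J(Z,Z)\Big].
\end{equation}
The planar part is $K_+=\kappa M^2[3\ln(M^2/\mu^2)+\ln(256/27)-6]/128\pi^2$. In the nonplanar part put $y=M^2t$ and $s=\sqrt{1+t^2}$. The kernel of $J(Z,Z)$ is $(1/s-1/t)/M^2$, and
\begin{equation}
M^4w_{AAA}=\frac{3-2s}{s(4s^2-1)},\quad M^4w_{A00}=-\frac1{t(2t+1)},\quad M^4w_{AA0}=-\frac1{2s(s+1)}.
\end{equation}
We trade $\lambda$ for a scale $\Lambda$, independent of $\Theta$, defined by
\begin{equation}
3\ln\frac{\Lambda^2}{\mu^2}=3-\ln\frac{256}{27}-\frac{32\pi^2}{N^2\kappa^3}\Big(\lambda-\frac{N\kappa^2}{4\pi}\Big).
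\end{equation}
The sum of the tree, one-loop and two-loop terms becomes
\begin{equation}\label{KCW}
K_{eff}=\frac{N\kappa}{128\pi^2}\Big[3N^2M^2\Big(\ln\frac{M^2}{\Lambda^2}-1\Big)
+\int_0^\infty\frac{dt}{t^2}\,Q(t)\,\frac{e^{-\Theta M^2t}-1}{\Theta}\Big],
\end{equation}
where
\begin{equation}
Q(t)=5+t-s-\frac{12}{s}+\frac9{4s-2}+\frac9{2s+1}+\frac1{4t+2}.
\end{equation}

The function $Q$ increases strictly from $Q(0)=0$ to $Q(\infty)=5$. To see this, put $z=1/s\in(0,1]$ and differentiate:
\begin{equation}
Q'=1-\frac1{(2t+1)^2}+\frac ts\Big\{-1+z^2\Big[12-\frac9{(2-z)^2}-\frac{18}{(2+z)^2}\Big]\Big\}.
\end{equation}
The square bracket is concave in $z$, and equals $21/4$ at $z=0$ and $1$ at $z=1$. It is therefore at least $1$. Since $2t+1>s$ for $t>0$, we get $Q'>1-1/s^2-t^3/s^3>0$.

With $x=\Theta M^2$, the condition $K_{eff}'=0$ at $\vp=v\neq0$ reads
\begin{equation}\label{gap}
3N^2\ln\frac{M^2}{\Lambda^2}=\int_0^\infty\frac{dt}t\,Q(t)\,e^{-xt}.
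\end{equation}
As $M$ grows, the left side increases from $-\infty$ to $\infty$ and the right side decreases from $\infty$ to $0$. Hence \emph{for every $\Theta$ there is exactly one solution $v^2$}. It breaks the gauge symmetry and preserves supersymmetry.

Writing the left side as $3N^2\ln(x/\Theta\Lambda^2)$ shows that $x$ increases from $0$ to $\infty$ with $\Theta$. By Eq.~(\ref{gap}), the gauge mass then decreases monotonically to $\Lambda$. At small $x$ the right side is $-5\ln x+{\rm const}+o(1)$, so for $N=1$
\begin{equation}
M\propto\Lambda^{3/8}\,\Theta^{-5/16}\qquad(\Theta\Lambda^2\ll1).
\end{equation}
Like any fixed-order result, this applies while the logarithms are small compared with $1/\kappa$.

The zero-momentum mass of the scalar superfield is $M_\Sigma=K_{eff}''(v)/N$. Differentiating Eq.~(\ref{KCW}) twice and integrating by parts, we obtain
\begin{equation}\label{ratio}
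\frac{M_\Sigma}{M}=\frac{g^4}{32\pi^2}\Big[3N^2+\int_0^\infty dt\,Q'(t)\,e^{-xt}\Big].
\end{equation}
The integral decreases strictly from $5$ to $0$. For $N=1$ the ratio therefore falls from $g^4/4\pi^2$ to $3g^4/32\pi^2$. The first value reproduces the commutative scalar mass in Eq.~(43) of Ref.~\cite{GdS}. Equation~(\ref{ratio}) replaces the ratio $6\lambda/g^2$ of Ref.~\cite{Lehum}, which keeps only the tree-level curvature. At the vacuum, that curvature is cancelled at leading order by the one-loop term.

Finally, $Q=2t^2+{\cal O}(t^3)$ near $t=0$. For $x\gg1$ the nonplanar part of Eq.~(\ref{KCW}) is thus a constant plus $N/(32\pi^2g^2\Theta^2\vp^4)$, up to higher powers of $1/x$. This is the regime in which a term like the last one in Eq.~(\ref{old}) occurs.

\subsection{UV/IR mixing}\label{uvir}

A logarithmic UV/IR mixing is hidden in the \emph{planar} vacuum graphs. Expanding such a graph in $\vp$ attaches external legs to its three faces. A background $\vp={\rm diag}(\vp_1,\dots,\vp_N)$ records the face to which each leg is attached. For this background, Appendix~\ref{graphs} gives the pole
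\begin{equation}\label{pole}
\frac1{512\pi^2\epsilon}\Big[N^2L_s\,\tr\vp^4+NL_d\,(\tr\vp^2)^2\Big],
\end{equation}
where $L_s+L_d=L_+$ and
\begin{equation}\label{Lsd}
L_s=-2\kappa^3+6\kappa^2\lambda+8\kappa\lambda^2-32\lambda^3,\qquad
L_d=-4(\kappa+2\lambda)(\kappa^2-6\kappa\lambda+12\lambda^2).
\end{equation}

The term $L_d$ comes from four-point graphs with two legs on each of two faces. When a momentum $P$ flows from one pair to the other, the Moyal phase cuts off their overall divergence at the scale $1/|\Theta P|$~\cite{Filk,MRS}. So $L_d$ multiplies a singularity $\ln|\Theta P|$ of the quartic vertex. The quadratic factor in $L_d$ equals $(\kappa-3\lambda)^2+3\lambda^2$ and is positive. Therefore \emph{this two-loop UV/IR mixing vanishes if and only if $\lambda=-g^2/4$}, the ${\cal N}=2$ value.

For other $\lambda$, the counterterm that makes $K_{eff}$ finite is proportional to $L_s+L_d$, whereas the four-point function at generic momenta requires only $L_s$. A conflict of this kind is known at one loop in four-dimensional scalar models~\cite{CK,RR}. It limits the meaning of the Coleman--Weinberg vacuum, both here and in Ref.~\cite{Lehum}. The parameters $\lambda$, $\Lambda$ and $M_\Sigma$ of Sec.~\ref{vac} are defined at zero momentum, and we do not identify $M_\Sigma$ with a pole mass.

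\section{Concluding remarks}\label{fr}

We have obtained the complete Landau-gauge K\"ahlerian superpotential of the noncommutative Chern--Simons-matter model at two loops, for a constant background proportional to the identity. Its commutative limit is only logarithmically singular. The radiatively generated vacuum exists for every $\Theta$, and noncommutativity changes the mass ratio of the $U(1)$ model by a factor of at most $8/3$. For $U(N)$ the dependence on $\Theta$ is suppressed by $1/N^2$.

The ${\cal N}=2$ model is singled out in two ways. Its on-shell superpotential is uncorrected, and it is the only member of the family whose two-loop quartic vertex has no logarithmic UV/IR mixing. The second property extends, for this vertex, the one-loop result of Ref.~\cite{BL}.

It remains open whether these cancellations persist at higher orders, and whether the massless ${\cal N}=1$ model can be renormalized at zero and at generic momenta simultaneously. Backgrounds with unequal eigenvalues or with spatial modulation may give further vacua, which we have not studied.

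\appendix

\section{Noncommutative vertices}\label{vertices}

After integrating by parts with $\bar D\Omega=0$, the cubic and quartic terms of the Lagrangian are
\begin{align}
O_3&=\tr\Big\{\lambda\vp(\Phi_1^3+\Phi_1\Phi_2^2)+\hat\Phi^\dagger\bar\Omega D\hat\Phi+\frac12c'[\bar\Omega,Dc]
+\frac\vp2\Phi_1\bar\Omega\Omega-\frac1{6\kappa}{\cal A}_\mu{\cal J}_\mu\Big\},\\
O_4&=\tr\Big\{\lambda(\hat\Phi^\dagger\hat\Phi)^2+\frac12\hat\Phi^\dagger\bar\Omega\Omega\hat\Phi+\frac1{24\kappa}{\cal J}_\mu{\cal J}_\mu\Big\}.
\end{align}
Their components follow from $\theta\bar\theta=-\frac12\bar\theta\theta$, Eq.~(\ref{landau}) and
\begin{align}
D\Phi_a&=\psi_a+(F_a+\slashed\partial\sigma_a)\theta-\tfrac12\bar\theta\theta\,\slashed\partial\psi_a,\nonumber\\
{\cal A}_\mu&=A_\mu-i\epsilon_{\mu\nu\rho}\bar\theta\gamma_\rho\partial_\nu\chi-\tfrac i2\bar\theta\theta B_\mu,\\
{\cal J}_\mu&=j_\mu+\bar\theta\gamma_\nu\gamma_\mu[\chi,A_\nu]
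+\tfrac12\bar\theta\theta\big[\tau_\mu+i\epsilon_{\mu\nu\rho}(\partial_\nu j_\rho+2A_\nu A_\rho)\big],\nonumber
\end{align}
where $j_\mu=\bar\chi\gamma_\mu\chi$ and $\tau_\mu=\bar\chi\partial_\mu\chi-\partial_\mu\bar\chi\,\chi$.

For a cubic vertex $O$ we need $O|$ and the part of $[O]_F$ that can be fully contracted with it. Treating the legs as distinct fields and dropping total derivatives, we find
\begin{equation}\label{table}
\begin{array}{c|c|c}
O&O|&\text{relevant part of }[O]_F\\\hline
\Phi_a\Phi_b\Phi_c&\sigma_a\sigma_b\sigma_c&F_a\sigma_b\sigma_c+\sigma_aF_b\sigma_c+\sigma_a\sigma_bF_c\\
\Phi_a\bar\Omega D\Phi_b&\sigma_a\bar\chi\psi_b&\bar\chi(F_a+\slashed\partial\sigma_a)\psi_b\\
\Phi_1\bar\Omega\Omega'&\sigma_1\bar\chi\chi'&F_1\bar\chi\chi'+\sigma_1(\bar\chi\slashed\partial\chi'-\partial_\mu\bar\chi\gamma_\mu\chi')\\
\tr\,{\cal A}\cdot{\cal J}&\tr\,A\cdot j&3\,\tr\,A\cdot\tau
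\end{array}
\end{equation}
The second vertex is antisymmetric in $a,b$. In the last one, the terms containing $B\cdot j$ cancel, and the product of the terms linear in $\theta$ supplies $2\,\tr\,A\cdot\tau$.

\section{Evaluation of the Feynman graphs}\label{graphs}

The superpotential is the sum of the one-particle-irreducible vacuum supergraphs with the overall superspace integral removed. Placing one vertex at the origin of superspace gives
\begin{equation}
K^{(2)}=\big\langle O_4|\big\rangle-\frac12\int d^3x\,\big\langle[O_3]_F(x)\;O_3|(0)\big\rangle_{1PI}.
\end{equation}
A planar contraction has weight $N^3$ and a nonplanar one has weight $N\omega_-$~\cite{Filk}. We list the contributions to $K_\eta$.

The three momenta satisfy $k+q+p=0$, and $\omega_\eta$ is symmetric in them. We write $\{n\}_{abc}=\int_{k,q}\omega_\eta\,n\,\Delta_a(k)\Delta_b(q)\Delta_c(p)$. The reductions below use $2k\cdot q=p^2-k^2-q^2$ and $\Delta_A(p)/p^2=Z(p)/M^2$. Terms odd in one loop momentum vanish. So do terms polynomial in one loop momentum, since their integral over the commuting directions is scaleless.

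\emph{Figure-eight graphs.} For $\hat\Phi$ the lowest components have $\langle\hat\Phi\hat\Phi^\dagger\rangle=(\Delta_1+\Delta_2)/2$ and $\langle\hat\Phi\hat\Phi\rangle=X/2$. The scalar vertex has two planar contractions of the first type and one nonplanar contraction of the second. The mixed vertex has only a planar contraction. The gauge vertex gives the spinor trace $-\eta\kappa^2\,\tr\,\gamma_\mu\gamma_\mu=-6\eta\kappa^2$. Together,
\begin{align}\label{g8}
K_{8,+}&=\frac\lambda2(J_{11}+2J_{12}+J_{22})+\frac\kappa2(J_{1A}+J_{2A})-\frac\kappa4J_{AA},\nonumber\\
K_{8,-}&=\frac\lambda4J(X,X)+\frac\kappa4J_{AA}.
\end{align}

\emph{Three scalar lines.} The first row of (\ref{table}) gives $(M_a+M_b+M_c)I_{abc}$. For each $\eta$ there are three contractions of $\tr\,\Phi_1^3$ and one of $\tr\,\Phi_1\Phi_2^2$, so
\begin{equation}\label{gS}
K_S=-\tfrac12\lambda^2\vp^2\big[9M_1I_{111}+(M_1+2M_2)I_{122}\big].
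\end{equation}

\emph{One gauge line.} The second row gives
\begin{equation}
-\kappa\Big\{\tr\Big[(M_a+i\slashed k)(M_b+i\slashed q)\Big(1-\frac{iM\slashed p}{p^2}\Big)\Big]\Big\}_{abA}=-2\kappa E_{ab},
\end{equation}
where $E_{ab}=\{M_aM_b-k\cdot q+M(M_a\,q\cdot p+M_b\,k\cdot p)/p^2\}_{abA}$. With $M_\pm=M_a\pm M_b$, it reduces to
\begin{align}\label{E}
2E_{ab}={}&\frac{(M^2-M_-^2)(M-M_+)}MI_{abA}-\frac{M_-^2M_+}MI_{ab0}\nonumber\\
&+J_{aA}+J_{bA}-J_{ab}-\frac{M_-}MJ(\Delta_a-\Delta_b,Z).
\end{align}
The matter vertex is $\sum c_{ab}\tr\,\Phi_a\bar\Omega D\Phi_b$, with $c_{11}=c_{22}=1/2$ and $c_{12}=-c_{21}=i/2$. By antisymmetry, planar contractions carry $-c_{ab}c_{ba}$ and nonplanar ones carry $c_{ab}^2$. A massless complex adjoint superfield would give $-2\eta\kappa E_{00}$. The ghosts have half its vertex and opposite statistics. Hence
\begin{equation}\label{gE}
K_E=-\frac\kappa4\big[\eta(E_{11}+E_{22})+2E_{12}\big],\qquad K_{gh}=\frac{\eta\kappa}2E_{00}.
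\end{equation}

\emph{Two gauge lines.} The third row gives
\begin{equation}
-\kappa^2\Big\{\tr\Big[(M_1+i\slashed q-i\slashed k)\Big(1+\frac{iM\slashed q}{q^2}\Big)\Big(1-\frac{iM\slashed k}{k^2}\Big)\Big]\Big\}_{AA1}=-2\kappa^2H,
\end{equation}
where $H=\{M_1-2M+M\,k\cdot q\,(k^2+q^2+M_1M)/k^2q^2\}_{AA1}$. There is one contraction for each $\eta$, so $K_H=\kappa MH/4$. Partial fractions in $k^2$ and $q^2$ give
\begin{align}\label{gH}
8\vp^2K_H={}&-(M_1-2M)^2(M_1+2M)I_{1AA}+2(M_1-M)^2(M_1+M)I_{1A0}\nonumber\\
&-M_1^3I_{100}-2MJ(Y,Z)+M_1J(Z,Z).
\end{align}

\emph{Three gauge lines.} For later use, let the lines have masses $M_k,M_q,M_p$. The planar contraction of the last row has the integrand
\begin{equation}
\frac{i\kappa}{12}\big[M_pP(q-k)+2k\times q\big]_\nu\,
\tr\Big[\Big(1+\frac{iM_q\slashed q}{q^2}\Big)\gamma_\nu\Big(1-\frac{iM_k\slashed k}{k^2}\Big)\Big]
\end{equation}
times the three factors $\Delta$, where $P=P(p)$. The trace is $2i[M_qq/q^2-M_kk/k^2+M_kM_q\,k\times q/k^2q^2]_\nu$. The nonplanar contraction has the opposite sign, and so
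\begin{equation}\label{gGgen}
K_G=\frac{\eta\kappa}6\Big\{|k\times q|^2\Big(\frac{M_kM_q}{k^2q^2}+\frac{M_qM_p}{q^2p^2}+\frac{M_pM_k}{p^2k^2}\Big)\Big\}.
\end{equation}
For equal masses, symmetry allows us to replace the expression in braces by $\frac14M^2(6+6k^2/p^2-3k^4/q^2p^2)$. This reduces to
\begin{equation}\label{gG}
K_G=\frac{\eta\kappa}8\big[3M^2I_{AAA}-M^2I_{A00}+J(Z,Z)\big].
\end{equation}

Adding Eqs.~(\ref{g8}), (\ref{gS}), (\ref{gE}), (\ref{gH}) and (\ref{gG}), with $\kappa=M/\vp^2$ and $\lambda=\delta/2\vp^2$, gives Eq.~(\ref{main}). In the sum, the term $J_{AA}$ of Eq.~(\ref{g8}) combines with the $J$ terms of the ghost graph into $-\eta\kappa J(Z,Z)/4$, and the terms $J_{1A}+J_{2A}$ cancel.

\emph{Poles for a diagonal background.} Let $u_i=\vp_i^2$ and $m=0$. The matrix elements $(ij)$ of $\Omega$ and of $\Phi_{1,2}$ have masses
\begin{equation}
M_{ij}=\tfrac\kappa2(u_i+u_j),\qquad M^\pm_{ij}=\lambda(u_i+u_j\pm\vp_i\vp_j).
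\end{equation}
The vertices that depend on the background become
\begin{equation}
\tfrac14\tr\big(\{\vp,\Phi_1\}+i[\Phi_2,\vp]\big)\bar\Omega\Omega,\qquad
\sqrt2\lambda\,(V+V^\dagger),\quad V=\tr\,\vp\hat\Phi\hat\Phi^\dagger\hat\Phi .
\end{equation}
There are no one-loop poles, so each two-loop pole is a polynomial in the masses. We measure it in units of the pole of $I^+$.

By Eq.~(\ref{E}), the pole of $2E_{ab}$ is $M^2-MM_+-M_-^2$. The pole of $H$ is $M_1-3M$ for equal gauge masses. It is linear in the masses and symmetric in the two gauge masses $M',M''$, so in general it is $M_1-\frac32(M'+M'')$. Comparing Eqs.~(\ref{gGgen}) and (\ref{gG}), each term in the braces of Eq.~(\ref{gGgen}) gives half the product of its two masses.

The scalar graph needs one mass insertion. With faces $i,j,l$, the single planar contraction $\langle VV^\dagger\rangle$ gives $2\lambda u_i(u_i+u_j+u_l)$. Each of $\langle VV\rangle$ and $\langle V^\dagger V^\dagger\rangle$ has two planar contractions with one insertion of $\lambda\vp_i\vp_j$, and each contraction gives $\lambda u_iu_j$.

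The total pole is $(512\pi^2\epsilon)^{-1}\sum_{ijl}$ of the following terms:
\begin{align}
K_G:\quad&2\kappa M_{ij}M_{il},\qquad\qquad K_{gh}:\quad 2\kappa M_{ij}^2,\nonumber\\
K_E:\quad&-\kappa\sum_{a,b=\pm}\big[M_{ij}^2-M_{ij}(M^a_{il}+M^b_{jl})-(M^a_{il}-M^b_{jl})^2\big],\nonumber\\
K_H:\quad&\frac{\kappa^2}2\sum_\pm(\vp_i\pm\vp_j)^2\Big[M^\pm_{ij}-\frac32(M_{il}+M_{jl})\Big],\nonumber\\
K_S:\quad&-32\lambda^3\big[u_i(u_i+u_j+u_l)+u_iu_j\big].
\end{align}
Collecting the coefficients of $u_i^2$ and $u_iu_j$, we obtain
\begin{equation}
\begin{array}{c|ccccc}
&K_G&K_{gh}&K_E&K_H&K_S\\\hline
L_s&\ \frac12\kappa^3\ &\ \kappa^3\ &\ -2\kappa^3+4\kappa^2\lambda+8\kappa\lambda^2\ &\ 2\kappa^2\lambda-\frac32\kappa^3\ &\ -32\lambda^3\\
L_d&\frac32\kappa^3&\kappa^3&-2\kappa^3+12\kappa^2\lambda&4\kappa^2\lambda-\frac92\kappa^3&-96\lambda^3
\end{array}
\end{equation}
The rows add up to Eq.~(\ref{Lsd}).

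\section{Nonplanar integrals}\label{integrals}

We first take all masses positive. In $J^-_{ab}$, the integral over $q$ gives $e^{-b\Theta k_\perp}/4\pi\Theta k_\perp$, where $k_\perp$ is the modulus of $k$ in the noncommutative plane. The integral over $k_0$ gives $1/(2\sqrt{k_\perp^2+a^2})$. With $y=bk_\perp$,
\begin{equation}\label{Jab}
J^-_{ab}=\frac1{16\pi^2\Theta}\int_0^\infty dy\,\frac{e^{-\Theta y}}{R_{ab}}.
\end{equation}
The bracket in Eq.~(\ref{Jnp}) integrates to $\ln[(ae)(bc)/(ac)(be)]=0$, which proves that equation. Both sides remain continuous when masses go to zero, by dominated convergence.

For $I^-$, Schwinger parameters give
\begin{equation}\label{schw}
I^-_{abc}=\frac1{(4\pi)^3}\int_{\alpha_i>0}\frac{d^3\alpha\;{\cal E}}{r\,(r^2+\Theta^2/4)}
=\frac1{(4\pi)^3}\int_0^\infty\frac{\rho(r)\,dr}{r^2+\Theta^2/4}.
\end{equation}
Here ${\cal E}=e^{-\alpha_1a^2-\alpha_2b^2-\alpha_3c^2}$ and $r^2=\alpha_1\alpha_2+\alpha_2\alpha_3+\alpha_3\alpha_1$. The density $\rho$ is defined by $\int d^3\alpha\,{\cal E}f(r)=\int dr\,r\rho(r)f(r)$. It decays exponentially, because $\sum\alpha_i\geq\sqrt3\,r$. Rescaling $\alpha\to r\alpha$ shows that $\rho(r)/r$ is decreasing, with
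\begin{equation}\label{rho0}
\lim_{r\to0}\frac{\rho(r)}r=2\int_{\alpha_1\alpha_2<1}\frac{d\alpha_1d\alpha_2}{\alpha_1+\alpha_2}=2\pi .
\end{equation}

We now derive a differential equation for $\rho$, a counterpart of the dimensional recurrences for vacuum integrals~\cite{Tarasov}. Let $\partial_i=\partial/\partial\alpha_i$, $n_i=\partial_1+\partial_2+\partial_3-2\partial_i$ and ${\cal D}=\sum_i\partial_in_i$. Direct differentiation gives
\begin{equation}
{\cal D}f(r)=\frac{(rf)''}r,\qquad {\cal DE}=\nu{\cal E},\qquad n_3r^2=2\alpha_3,\qquad n_3{\cal E}=-(a^2+b^2-c^2){\cal E}.
\end{equation}
Take $f$ smooth with compact support in $0<r<\infty$, and integrate
\begin{equation}
{\cal ED}f-f{\cal DE}=\sum_i\partial_i({\cal E}n_if-fn_i{\cal E})
\end{equation}
over the octant. On the face $\alpha_3=0$ we have $n_3f=0$ and $\int d\alpha_1d\alpha_2\,{\cal E}f=4\int dr\,rfK_0(2abr)$, where $K_0$ is the modified Bessel function. Since $f$ is arbitrary,
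\begin{equation}\label{ode}
\rho''=\nu\rho-4\sum_{\rm cyclic}(a^2+b^2-c^2)K_0(2abr).
\end{equation}
Thus $\rho''$ is integrable, and Eq.~(\ref{rho0}) gives $\rho(0)=0$ and $\rho'(0)=2\pi$.

We take the cosine transform of Eq.~(\ref{ode}), using $\int_0^\infty K_0(2abr)\cos(2yr)\,dr=\pi/4R_{ab}$. The result is
\begin{equation}
\int_0^\infty\rho(r)\cos(2yr)\,dr=\pi\,w_{abc}(y).
\end{equation}
Inverting at $r=0$ shows that $\int_0^\infty w_{abc}\,dy=0$. Substituting
\begin{equation}
\frac1{r^2+\Theta^2/4}=\frac4\Theta\int_0^\infty dy\,e^{-\Theta y}\cos(2yr)
\end{equation}
in Eq.~(\ref{schw}) then proves Eq.~(\ref{Inp}) for positive masses.

To include one or two vanishing masses, let $h_{ab}=(a^2+b^2-c^2)/2$ and let $\varsigma_{ab}=\pm1$ be its sign, taken positive at zero. Since $R_{ab}^2-h_{ab}^2=y^2+\nu/4$,
\begin{equation}
w_{abc}=\frac{2(\sum\varsigma_{ab}-1)}{4y^2+\nu}-\frac12\sum_{\rm cyclic}\frac{\varsigma_{ab}}{R_{ab}(R_{ab}+|h_{ab}|)} .
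\end{equation}
At most one $h$ is negative, and then the first term is absent. If none is negative, $\nu\geq0$. So $w_{abc}$ has no pole at $y>0$, and $|w_{abc}|\leq5/2y^2$ for all masses.

The identity $16\pi^2\partial_\Theta^2(\Theta I^-)=\int dy\,y^2e^{-\Theta y}w$ therefore survives the massless limit. On its left side we use monotone convergence of $\rho$, and the fact that at large $r$ the integrand of Eq.~(\ref{schw}) is bounded by the IR-finite commutative one. The limiting kernel is
\begin{equation}
w_{ab0}=-\frac1{R_{ab}(2R_{ab}+a^2+b^2)}.
\end{equation}
The two sides of Eq.~(\ref{Inp}) can thus differ only by $C_1+C_2/\Theta$. Both vanish as $\Theta\to\infty$ and are $o(1/\Theta)$ as $\Theta\to0$, so $C_1=C_2=0$.

It remains to prove Eq.~(\ref{small}). For $b=c=0$,
\begin{equation}
16\pi^2\,\partial_\Theta(\Theta I^-_{a00})=\int_0^\infty\frac{e^{-\Theta y}\,dy}{2y+a^2}
=-\frac12\Big(\gamma_E+\ln\frac{\Theta a^2}2\Big)+o(1),
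\end{equation}
and integration in $\Theta$ gives Eq.~(\ref{small}) in this case. For $a>0$, the differences $I^-_{abc}-I^-_{ab0}$ and $I^-_{ab0}-I^-_{a00}$ converge absolutely in momentum space: each contains an integrable difference of propagators and a bounded one-loop integral. They tend to their commutative values, given by Eq.~(\ref{planar}), and Eq.~(\ref{small}) follows.

\end{document}
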